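\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,framed,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Democratic Fair Allocation for\\ Any Number of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $k$ groups whose members share a bundle but may disagree about its value. Segal-Halevi and Suksompong proved that for two groups with monotonic valuations, envy-freeness up to one good (EF1) can be guaranteed to half of each group. We extend this theorem to every $k$, with the optimal fraction $1/k$. The allocation can be found in polynomial time when $k$ is constant. For unbounded $k$, we give the first polynomial-time protocol that guarantees EF1 to a positive fraction of every group. Its fraction, about $4/k^2$, is essentially optimal among deterministic online protocols. We also prove a conjecture of the same authors: with two groups, $2/3$ of the members of each group can receive one of their two best goods.
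\end{abstract}

\section{Introduction}
When goods are divided among families, departments or countries, each bundle is used by many people with different tastes. A standard benchmark for indivisible goods is \emph{envy-freeness up to one good (EF1)}: any envy toward another bundle should disappear once a single good is removed from it. Among individuals, this can always be achieved \citep{Lipton}. Among groups it cannot. Even with two groups, satisfying all $n$ agents may require the removal of $\Omega(\sqrt n)$ goods \citep{MS}.

\citet{SS} therefore proposed \emph{$h$-democratic fairness}, which asks that a fraction $h$ of every group find the allocation fair. Their main theorem states that two groups with monotonic valuations admit a $1/2$-democratic EF1 allocation, and that one can be found efficiently. For $k$ groups they showed that no fraction above $1/k$ is possible. They reached $1/k$ only for binary valuations, or after weakening EF1 (for instance to EF2, which allows two goods to be removed). This left the following questions open:
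\begin{quote}
\emph{Is $1/k$-democratic EF1 attainable for any $k$ groups? Can a polynomial-time protocol guarantee EF1 to some positive fraction of each group?}
\end{quote}
We answer both questions affirmatively, and we also settle the conjecture stated in their paper.

\subsection{Results and techniques}
We begin (\textbf{Section~\ref{sec:two}}) with two groups and \emph{1-of-best-2} fairness, under which an agent should get at least the value of her second-best good. \citet{SS} guaranteed this to $3/5$ of each group and conjectured that their upper bound of $2/3$ is the right answer. We prove the conjecture with an efficient protocol. The idea is to set aside one popular good and run round-robin on a minimal set of goods that suffices for one of the groups. Which group this is gets decided only after the set has been found.

Our main results (\textbf{Section~\ref{sec:many}}) concern $k$ groups with arbitrary monotonic valuations. We show that a $1/k$-democratic EF1 allocation always exists, even if the goods lie on a line and the bundles must be contiguous. This is optimal, and for constant $k$ it yields a polynomial-time protocol. We then give a protocol that is polynomial in $k$ as well and satisfies a fraction $1/\lfloor (k+1)^2/4\rfloor$ of every group. With a different final step, it makes the harmonic mean of the $k$ fractions at least $1/k$.

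We do not obtain the fraction $1/k$ for every group in time polynomial in $k$, but we prove two results about this gap. First, our protocol is online, and no deterministic online protocol does essentially better. Second, for chores the fraction $1/k$ \emph{is} attainable in polynomial time (\textbf{Appendix~\ref{sec:chores}}). Table~\ref{tab} summarizes the results for goods.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c|c|}
\hline
Setting & Previous $h$ & Our $h$ & Upper bound\\
\hline\hline
$2$ groups, 1-of-best-2 & $3/5$ & $2/3$ (Thm.~\ref{thm:two}) & $2/3$\\
\hline
$k$ groups, EF1 & $1/k$ if $k=2$ or binary & $1/k$ (Thm.~\ref{thm:exist}) & $1/k$\\
\hline
Same, polynomial time & none for general $k$ & $\approx 4/k^2$ (Thm.~\ref{thm:poly}) & $1/k$\\
\hline
Same, online & none & $\approx 4/k^2$ (Thm.~\ref{thm:poly}) & $\approx 4/k^2$ (Prop.~\ref{prop:online})\\
\hline
\end{tabular}
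\caption{The fraction $h$ of each group that can be satisfied. The previous results and the first three upper bounds are from \citet{SS}.}
\label{tab}
\end{table}

\subsection{Related work}
Most later work on fixed groups insists on unanimity, and either allows more goods to be removed \citep{MS} or restricts the sizes of the groups \citep{KSV,GY}. We know of no improvement to the democratic guarantees above.

Our existence proof belongs to the line of arguments based on Sperner's lemma that runs from \citet{Su} to \citet{Bilo} and \citet{Igarashi}. Igarashi proved that individuals always admit a contiguous EF1 allocation. The virtual values and the asymmetric rounding in Section~\ref{sec:exist} adapt her technique, and we combine them with plurality voting, as \citet{SS} did for EF2. \citet{DI} use virtual valuations more generally to transfer cake-cutting theorems to indivisible items. This route is unlikely to give fast algorithms for large $k$, since contiguous envy-free cake cutting is PPAD-complete \citep{KRS}.

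\citet{GIMS} studied \emph{variable} groups, where the protocol also chooses who belongs to which group. They generalized the envy-cycle algorithm of \citet{Lipton} by moving agents, rather than bundles, along cycles. Our polynomial-time protocol applies a weighted form of their idea to fixed groups.

In graph-theoretic terms, 1-of-best-2 fairness is a judicious partitioning problem for two graphs on one vertex set. For identical graphs, the bound $2/3$ follows by taking a maximum cut. The analogue for $k$ identical groups is a conjecture of Bollob\'as and Thomason, which remains open; see \citet{LZ} for recent progress.

\section{Preliminaries}
\subsection{Goods and agents}
A set $G$ of $m$ goods is to be divided among $k\ge2$ groups $A_1,\dots,A_k$, where $A_i$ has $n_i\ge1$ members. Each agent $a$ has a \emph{monotonic} utility function $u_a$, that is, $u_a(S)\le u_a(T)$ whenever $S\subseteq T$. Protocols access these functions through value queries. An \emph{allocation} partitions all of $G$ into $k$ possibly empty bundles and gives one bundle to each group. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.

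\subsection{Fairness notions}
\begin{definition}
Given bundles $B_1,\dots,B_k$, agent $a$ \emph{accepts} $B_j$ if, for every nonempty $B_l$, there is a good $g\in B_l$ with $u_a(B_j)\ge u_a(B_l-g)$. An allocation is \emph{EF1 for $a$} if she accepts her group's bundle. It is \emph{1-of-best-2 for $a$} if she values her group's bundle at least as much as her second-best good.
\end{definition}

\begin{definition}
For either notion, an allocation is \emph{$h$-democratic} if it is fair for at least $hn_i$ members of $A_i$, for every $i$.
\end{definition}

\section{Two Groups}\label{sec:two}
\subsection{Negative results}
Suppose that there are three goods, and that each group has one member for each pair of goods, who values exactly that pair. Some group receives at most one good, so 1-of-best-2 fairness cannot be guaranteed to more than $2/3$ of each group \citep[Prop.~3.1]{SS}.

\subsection{Positive results}
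The next theorem proves Conjecture~3.16 of \citet{SS}.

\begin{theorem}\label{thm:two}
For any two groups and $m\ge2$ goods, a $2/3$-democratic 1-of-best-2 allocation exists and can be found in polynomial time.
\end{theorem}

Represent each agent by an \emph{edge} consisting of her two best goods, with ties broken arbitrarily. She is satisfied if her group's bundle \emph{covers} this edge, that is, contains one of its goods. Let the weight $f_i(xy)$ be the fraction of $A_i$ with edge $xy$, and let $f_i(S)$ be the total weight of the edges inside $S$. Thus $f_i(G)=1$. The \emph{degree} of a good is the total weight of the edges containing it.

Call $S$ \emph{light for $i$} if $f_i(S)\le1/3$, and \emph{heavy for $i$} otherwise. We seek a \emph{solution}: an allocation in which each group's bundle is light for the other group.

We need three lemmas. The first is the potential argument of \citet{ES}, which also underlies the weighted voting protocol of \citet{SS}. Suppose that a group and its rival each hold some goods, and that they alternately pick the remaining \emph{free} goods. The group has a weight function $f$ on the edges. An edge $e$ that it has not yet covered, and that has $r$ free goods, carries \emph{risk} $2^{-r}f(e)$. The group's risk is the sum over these edges.

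\begin{lemma}\label{lem:risk}
A group that is about to pick has an efficient strategy under which the weight it finally leaves uncovered is at most its current risk.
\end{lemma}
\begin{proof}
Let the score of a free good be the total risk of the uncovered edges containing it. The group picks a good of maximum score. This lowers its risk by that score and raises no other score. The rival's next pick raises the risk by the score of the good picked, which is no larger. At the end, the risk equals the uncovered weight.
\end{proof}

\begin{lemma}\label{lem:second}
Let $f$ be a weight function on the edges inside a set $U$, with $f(U)>0$. Suppose that the goods of $U$ are picked alternately, with the rival going first.

(a) The group can cover weight at least $f(U)/2$.

(b) If all degrees within $U$ are below $f(U)/2$, there is a good $v\in U$ such that the group can cover weight at least $f(U)/2$ even if $v$ is given to the rival in advance.

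The strategies and the good $v$ can be computed efficiently.
\end{lemma}
\begin{proof}
Normalize so that $f(U)=1$, and let $d(x)$ denote the degree of $x$.

(a) After the rival's first pick, every edge still has a free good. The risk is therefore at most $1/2$, and Lemma~\ref{lem:risk} applies.

(b) If the rival holds $v$ and then picks $w$, the risk is $\bigl(1+d(v)+d(w)+f(vw)\bigr)/4$. Call the pair $vw$ \emph{bad} if
\begin{equation}\label{eq:bad}
d(v)+d(w)+f(vw)>1.
\end{equation}
If some $v$ lies in no bad pair, we are done by Lemma~\ref{lem:risk}. Otherwise, take a minimal collection of bad pairs whose union is $U$. It partitions $U$ into stars, each with at least one leaf.

Consider a star with center $w$ and $t$ leaves. If $t=1$, then \eqref{eq:bad} and $f(vw)\le(d(v)+d(w))/2$ show that its degrees sum to more than $2/3$. If $t\ge2$, sum \eqref{eq:bad} over the leaves $v$ and use $\sum_v f(vw)\le d(w)$ to get
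\[
d(w)+\sum_v d(v)>t\bigl(1-d(w)\bigr)>\frac t2\ge\frac{t+1}3.
\]
So the average degree in every star exceeds $1/3$. The degrees in $U$ sum to $2$ and are all below $1/2$, which forces $|U|=5$.

Call a pair of goods \emph{poor} if it covers less than $1/2$. Two poor pairs $\{x,y\}$ and $\{x,z\}$ cannot share a good. Indeed, if $p,q$ were the two remaining goods, we would have
\[
1<f(\{z,p,q\})+f(\{y,p,q\})\le d(p)+d(q)<1.
\]
Now choose $v$ arbitrarily. After the rival's first pick, three goods are free, and they contain at most one poor pair. The group picks a good that lies in no poor pair among these three. It later receives one of the other two, and so covers at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Suppose that $f_1(gz_1)>1/3$ and $f_2(gz_2)>1/3$ for some goods $g,z_1,z_2$, where possibly $z_1=z_2$. Then a solution can be found efficiently.
\end{lemma}
\begin{proof}
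Order the goods other than $g$ and $z_2$ on a line, placing $z_1$ last if $z_1\ne z_2$. Let $X$ be the longest prefix such that $S:=X+g$ is light for $2$; the empty prefix qualifies. Put $T:=G\setminus S$. If $T$ is light for $1$, give $S$ to group~1 and $T$ to group~2.

Suppose that $T$ is heavy for $1$. Then $T\ne\{z_2\}$, so $X$ is followed on the line by some good $w$. In particular, $z_1\notin S$. By the choice of $X$, the set $S+w$ is heavy for~$2$. No edge lies inside two of the sets $S+w$, $\{g,z_2\}$ and $T$, so $T$ is light for $2$. Likewise, no edge lies inside two of $T$, $\{g,z_1\}$ and $S$, and the first two are heavy for $1$. Hence $S$ is light for $1$. Give $T$ to group~1 and $S$ to group~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $g$ be a good of maximum $f_1$-degree, and let $\delta_i$ be its $f_i$-degree. We write $i'$ for the group other than $i$.

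If $\delta_1\le1/3$, let the groups pick alternately from $G$, with group~2 first. Their risks at their first turns are at most $(1+\delta_1)/4\le1/3$ for group~1 and $1/4$ for group~2, so Lemma~\ref{lem:risk} gives a solution. If $\delta_i\ge2/3$ for some $i$, give $g$ to group~$i$ and everything else to group~$i'$. We may therefore assume that $\delta_1>1/3$ and that
\[
\eta_i:=2/3-\delta_i>0\qquad(i=1,2).
\]
Here $\eta_i$ is the weight that group $i$ still has to cover if it receives $g$. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $U\subseteq G-g$. Suppose that group $i$, picking second from $U$, can cover weight $\eta_i$ among the edges that avoid $g$, and that $f_{i'}(U)\le2\eta_{i'}$. Then we obtain a solution.
\end{itemize}
To see this, give $g$ to group $i$, give all goods outside $U+g$ to group $i'$, and let the groups pick from $U$ with group $i'$ first. Group $i$ covers at least $\delta_i+\eta_i=2/3$. The initial risk of group $i'$ is at most $\delta_{i'}/2+f_{i'}(U)/4\le1/3$, so it also covers $2/3$, by Lemma~\ref{lem:risk}.

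Since $\delta_1>1/3$, we have $f_1(G-g)=1-\delta_1>2\eta_1$. By deleting goods one at a time, find an inclusion-minimal set $U\subseteq G-g$ such that $f_i(U)>2\eta_i$ for at least one $i$.

\emph{Case 1: the inequality holds for exactly one $i$.} By Lemma~\ref{lem:second}(a), observation $(*)$ applies to $U$.

\emph{Case 2: it holds for both groups, and for some $i$ all $f_i$-degrees within $U$ are below $f_i(U)/2$.} Take $v$ from Lemma~\ref{lem:second}(b). Minimality gives $f_{i'}(U-v)\le2\eta_{i'}$, so $(*)$ applies to $U-v$.

\emph{Case 3: it holds for both groups, and for each $i$ some $y_i\in U$ has $f_i$-degree at least $f_i(U)/2$ within $U$.} This degree exceeds $\eta_i$, so $\{g,y_i\}$ covers more than $2/3$ of $f_i$. If $\{g,y_i\}$ is light for $i'$ for some $i$, give this pair to group $i$ and everything else to group~$i'$. Otherwise $f_1(gy_2)>1/3$ and $f_2(gy_1)>1/3$, and Lemma~\ref{lem:heavy} applies.

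All of these steps take polynomial time.
\end{proof}

\section{Any Number of Groups}\label{sec:many}
\subsection{Negative results}
For every $h>1/k$, there is an instance with $k$ groups and binary additive valuations that has no $h$-democratic EF1 allocation \citep[Prop.~5.4]{SS}.

A stronger bound holds for protocols that, like the envy-cycle algorithm, never take a good back. Call a protocol \emph{online} if it works under the following rules. Goods $g_1,g_2,\dots$ arrive one at a time, and only sets of goods that have arrived may be queried. Each good must be put permanently into one of $k$ bundles before the protocol learns whether another good will arrive. The bundles are matched to the groups at the end.

\begin{proposition}\label{prop:online}
Let $b=\lfloor k/2\rfloor$. For any $h>\frac1{b(k+1-b)}$, no deterministic online protocol guarantees $h$-democratic EF1 for $k$ groups with monotonic valuations.
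\end{proposition}

The denominator equals $\lfloor(k+1)^2/4\rfloor$ for even $k$, and is one less for odd $k$.

\begin{proof}
Take two populations $P_1,P_2$ of $N$ agents each. Let $b$ of the groups be copies of $P_1$ and the other $k-b$ be copies of $P_2$. An adversary assigns agents to bundles, which we call their \emph{locations}. Initially no agent is located. Before $g_t$ arrives, the adversary names one agent for each bundle $j$ that has at least two goods. That agent moves to $j$ if the protocol puts $g_t$ there. At most $2k$ goods are put into smaller bundles, and no one moves in those steps.

\emph{The valuations.} Let $B_j^t$ be bundle $j$ just before $g_t$ arrives. Let $M(t,j)$ consist of the agents then located at $j$, together with the agent named for $j$. Define
\[
u_a(S):=\max\bigl\{t:\ g_t\in S\text{, and }S\cap B_j^t\ne\emptyset\text{ for some $j$ with }a\in M(t,j)\bigr\},
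\]
where $\max\emptyset=0$. This function is monotonic, and its value on a set is determined as soon as the goods of that set have arrived.

Suppose that $a$ last moved at time $t$, to bundle $j$, and that a later good $g_{t'}$ was also put into $j$. Every other bundle is worth less than $t$ to her. Bundle $j$ is worth at least $t$ after the removal of any one good: $g_{t'}$ witnesses this if $g_t$ is removed, and otherwise $g_t$ does, because $|B_j^t|\ge2$. So $a$ accepts only bundle $j$. It follows that all but at most $k$ of the located agents accept only their own location.

\emph{First phase.} Split the bundles into sets $J_1$ and $J_2$ of sizes $b$ and $k-b$. For each bundle in $J_i$, the adversary names an unlocated agent of $P_i$. The phase ends when one population, say $P$, is fully located. Let $P'$ be the other population, and let $r\in\{b,k-b\}$ be the number of copies of $P$. The agents of $P$ lie within $r$ bundles. Discard the $r-1$ of these bundles that hold the most agents of $P$, and let $C$ consist of the $s=k+1-r$ bundles not discarded. Then $C$ holds at most $N/r$ agents of $P$.

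\emph{Second phase.} Put $\tau=\lceil N/(rs)\rceil$. A bundle of $C$ is \emph{overfull} if it holds more than $\tau$ agents of $P$, and \emph{underfull} if it holds fewer. The adversary stops if no bundle is overfull. Otherwise some bundle is underfull; let $\ell$ be the first such bundle. The adversary also stops if every agent of $P'$ is located at a bundle other than $\ell$. If it does not stop, it names agents as follows:
\begin{itemize}
\item for a bundle that is underfull or outside $C$, an agent of $P$ from an overfull bundle;
\item for any other bundle, an agent of $P'$ who is unlocated or located at $\ell$.
\end{itemize}
The number of agents of $P$ in $C$ never increases. A move of the first kind reduces the total excess of the overfull bundles. Between such moves, $\ell$ is fixed, and each move reduces the number of agents of $P'$ who are unlocated or at $\ell$. Hence the adversary eventually stops.

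If it stops because no bundle is overfull, then one of the $r$ copies of $P$ must receive a bundle of $C$. If it stops for the other reason, consider the group that receives $\ell$. In both cases, at most $\tau+k$ members of the group accept its bundle. As $N\to\infty$, the fraction $(\tau+k)/N$ tends to $1/(rs)\le1/(b(k+1-b))$.
\end{proof}

\subsection{Approximate envy-freeness with the optimal fraction}\label{sec:exist}

\begin{theorem}\label{thm:exist}
For any $k$ groups with monotonic valuations, there is a $1/k$-democratic EF1 allocation. If the goods lie on a line, its bundles can be taken to be contiguous. Such an allocation can be found in time $(m+1)^{k-1}$ times a polynomial in the numbers of goods and agents.
\end{theorem}

If $m<k$, we give each good to a different group, so assume that $m\ge k$. Number the goods $1,\dots,m$ along the line. For integers $p$ and $q$, write $u_a(p,q)$ for the utility of the possibly empty set $\{g\in G:p<g\le q\}$.

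A \emph{position} is an integer vector $x$ with $0=x_0<x_1<\dots<x_k=2m+1$. One can think of $x_j$ as a knife that moves in steps of half a good. The \emph{virtual value} of piece $j\in\{1,\dots,k\}$ at $x$ is
\[
V_a(x,j):=\begin{cases}
u_a(p,q)&\text{if }x_{j-1}=2p,\\
\min\{u_a(p,q),\,u_a(p+1,q+1)\}&\text{if }x_{j-1}=2p+1,
\end{cases}
\]
where $q=q(x_j):=\lfloor(x_j-1)/2\rfloor$.

The positions are the integer points of the $(k-1)$-dimensional simplex defined by $x_0=0$, $x_k=2m+1$ and $x_j-x_{j-1}\ge1$ for all $j$. We use Kuhn's triangulation of this simplex. Each of its \emph{cells} has $k$ vertices, which are positions. They can be ordered so that each vertex arises from the previous one by adding $1$ to a single coordinate, and each of $x_1,\dots,x_{k-1}$ is increased exactly once.

The following lemma is a variant of the rounding lemma of \citet{Igarashi}. We prove it in full.

\begin{lemma}\label{lem:round}
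For every cell there are integers $0=c_0\le c_1\le\dots\le c_k=m$ such that, for every vertex $x$ of the cell, every agent $a$ and every $j$,
\begin{equation}\label{eq:sandwich}
\min\{u_a(c_{j-1}+1,c_j),\,u_a(c_{j-1},c_j-1)\}\ \le\ V_a(x,j)\ \le\ u_a(c_{j-1},c_j).
\end{equation}
\end{lemma}
\begin{proof}
Let $s$ be the first vertex of the cell, so that $x_j\in\{s_j,s_j+1\}$ at every vertex $x$. Set $c_k=m=\lfloor s_k/2\rfloor$. For $j=k,\dots,1$ in turn, set
\[
c_{j-1}:=\begin{cases}
\lfloor s_{j-1}/2\rfloor&\text{if some vertex $x$ has $x_{j-1}=s_{j-1}$ and $q(x_j)=c_j$,}\\
\lceil s_{j-1}/2\rceil&\text{otherwise.}
\end{cases}
\]
Then $c_0=0$. Since $s_{j-1}<s_j$, we also have $c_{j-1}\le\lceil s_{j-1}/2\rceil\le\lfloor s_j/2\rfloor\le c_j$.

Fix $x$, $a$ and $j$, and abbreviate $c=c_{j-1}$, $c'=c_j$, $q=q(x_j)$ and $V=V_a(x,j)$. If $s_j=2t$, then $c'=t$ and $q\in\{t-1,t\}$. If $s_j=2t+1$, then $q=t$ and $c'\in\{t,t+1\}$. In both cases $q\in\{c'-1,c'\}$. There are four possible values of $x_{j-1}$.
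\begin{itemize}
\item $x_{j-1}=2c$. Then $V$ equals $u_a(c,c'-1)$ or $u_a(c,c')$.
\item $x_{j-1}=2c+1$. Then $V=\min\{u_a(c,q),u_a(c+1,q+1)\}$. The first term lies between $u_a(c,c'-1)$ and $u_a(c,c')$, and the second is at least $u_a(c+1,c')$.
\item $x_{j-1}=2c+2$. Then $s_{j-1}=2c+1$ and we rounded down, so an earlier vertex $y$ has $q(y_j)=c'$. Coordinates never decrease along the cell, so $q=c'$ and $V=u_a(c+1,c')$.
\item $x_{j-1}=2c-1$. Then $x_{j-1}=s_{j-1}$ and we rounded up, so $q=c'-1$. Thus $V=\min\{u_a(c-1,c'-1),u_a(c,c')\}$, and both terms are at least $u_a(c,c'-1)$.
\end{itemize}
In each case \eqref{eq:sandwich} follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Call piece $j$ \emph{collapsed} at $x$ if $x_j=x_{j-1}+1$, that is, if $x$ lies on the $j$th facet of the simplex. A collapsed piece has virtual value $u_a(\emptyset)$, the least possible. Since $2m+1>k$, some piece is not collapsed. Each agent can therefore \emph{vote} at $x$ for a piece that is not collapsed and has maximum virtual value for her.

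Let position $x$ be owned by the group $A_i$ with $i\equiv x_1+\dots+x_{k-1}\pmod k$. The vertices of a cell have $k$ different owners. Label $x$ with a piece that receives the most votes in the owning group; this piece receives at least $n_i/k$ votes. No position on the $j$th facet has label $j$. By Sperner's lemma, some cell has $k$ different labels.

Apply Lemma~\ref{lem:round} to this cell and put $B_j=\{c_{j-1}+1,\dots,c_j\}$. If $A_i$ owns the vertex $x$ with label $j$, give $B_j$ to $A_i$. Let $a\in A_i$ be one of the at least $n_i/k$ agents who voted for $j$ at $x$. For every $l$,
\[
u_a(B_j)\ge V_a(x,j)\ge V_a(x,l)\ge\min\{u_a(c_{l-1}+1,c_l),\,u_a(c_{l-1},c_l-1)\}.
\]
If $B_l$ is nonempty, the right-hand side is the utility of $B_l$ without one of its end goods. So $a$ accepts $B_j$.

To find such an allocation, enumerate the at most $(m+1)^{k-1}$ contiguous partitions. For each one, join $A_i$ to every bundle that at least $n_i/k$ of its members accept, and look for a perfect matching.
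\end{proof}

\subsection{Approximate envy-freeness in polynomial time}

\begin{theorem}\label{thm:poly}
For $k$ groups with monotonic valuations, there is an online protocol that runs in time polynomial in the numbers of goods, agents and groups. Let $h_i$ be the fraction of $A_i$ for which its allocation is EF1. The protocol can guarantee either one of the following:

(a) $h_i\ge1/\lfloor(k+1)^2/4\rfloor$ for every $i$;

(b) the harmonic mean of $h_1,\dots,h_k$ is at least $1/k$.
\end{theorem}

Given bundles $B_1,\dots,B_k$, a \emph{seating} is a nonnegative matrix $z=(z_{aj})$ such that
\[
\sum_j z_{aj}=\frac1{n_i}\quad\text{for all $i$ and all }a\in A_i,\qquad\qquad
\sum_a z_{aj}=1\quad\text{for all }j,
\]
and $z_{aj}>0$ only if $a$ accepts $B_j$. Agents of the same group may be seated at different bundles. Given a seating, draw an \emph{arc} from $j$ to $l$ if some agent $a$ has $z_{aj}>0$ and $u_a(B_l)>u_a(B_j)$. Let $\rho_{aj}$ be the number of bundles that $a$ finds strictly worse than $B_j$.

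\begin{framed}
\noindent\textbf{Seating protocol.} Start with $k$ empty bundles. For each good:
\begin{itemize}
\item by linear programming, find a seating that maximizes $\sum_{a,j}\rho_{aj}z_{aj}$;
\item add the good to a bundle that has no incoming arc.
\end{itemize}
\end{framed}

\begin{lemma}\label{lem:seat}
Every step of the protocol can be carried out, and the final bundles have a seating.
\end{lemma}
\begin{proof}
Initially everyone accepts every bundle, so a seating exists. Suppose that the current bundles have a seating, and let $z$ be an optimal one.

Assume that the arcs contain a directed cycle. For each arc from $j$ to $l$ on the cycle, take an agent $a$ who causes it, and shift a small amount $\varepsilon>0$ from $z_{aj}$ to $z_{al}$. Row and column sums are preserved. Agent $a$ accepts $B_l$, since she accepts the worse bundle $B_j$. We obtain a seating with a larger objective value, a contradiction. Hence some bundle $B_l$ has no incoming arc.

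Add the good $g$ to $B_l$. If $z_{aj}>0$ and $j\ne l$, then $u_a(B_j)\ge u_a((B_l+g)-g)$, so $a$ still accepts $B_j$. An agent with $z_{al}>0$ accepts $B_l+g$ by monotonicity. Thus $z$ is a seating for the new bundles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Run the protocol, take a seating $z$ for the final bundles, and put $D_{ij}=\sum_{a\in A_i}z_{aj}$. The matrix $D$ is doubly stochastic. Since $z_{aj}\le1/n_i$, at least a fraction $D_{ij}$ of $A_i$ accepts $B_j$. It remains to choose a permutation $\pi$ and give $B_{\pi(i)}$ to $A_i$.

(a) We use a classical argument on doubly stochastic matrices (cf.\ \citealp{MR}). Let $\alpha=1/\lfloor(k+1)^2/4\rfloor$. Suppose that no permutation has $D_{i\pi(i)}\ge\alpha$ for all $i$. By Hall's theorem, there are $r$ rows and $s$ columns with $r+s=k+1$ whose common entries are all below $\alpha$. These entries sum to less than $rs\alpha\le1$. However, the $r$ rows have total $r$, of which at most $k-s=r-1$ lies in the other columns. This is a contradiction, so bipartite matching finds a suitable $\pi$.

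(b) By Birkhoff's theorem, there is a random permutation with $\Pr[\pi(i)=j]=D_{ij}$. The expectation of $\sum_i1/D_{i\pi(i)}$ is the number of positive entries of $D$, which is at most $k^2$. A minimum-cost matching therefore gives $\sum_i1/h_i\le k^2$.
\end{proof}

\begin{remark}
For $k=2$, part (a) gives the optimal fraction $1/2$. By Proposition~\ref{prop:online}, it is optimal among deterministic online protocols for every even $k$. Part (b) implies that, for every $\varepsilon>0$, all but at most $\varepsilon k$ groups have $h_i\ge\varepsilon/k$.
\end{remark}

\section{Conclusion and Future Work}
The optimal fraction for democratic EF1 is $1/k$ for every number of groups, and the optimal fraction for 1-of-best-2 fairness with two groups is $2/3$. The following questions remain open.
\begin{itemize}
\item Can a $1/k$-democratic EF1 allocation of goods be computed in time polynomial in $k$? By Proposition~\ref{prop:online}, even reaching $\Omega(1/k)$ deterministically requires a protocol that is not online.
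\item With $k$ groups, can a fraction $k/(2k-1)$ of every group receive one of their $k$ best goods? This would match the upper bound of \citet{SS} and imply the Bollob\'as--Thomason conjecture. Theorem~\ref{thm:two} is the case $k=2$.
\end{itemize}

\appendix
\section{Chores}\label{sec:chores}
Suppose that the items are chores, and that each agent $a$ has a monotonic cost function $c_a$. An allocation is EF1 for $a$ if her group's bundle $B$ is empty, or if for every other bundle $B'$ some chore $g\in B$ satisfies $c_a(B-g)\le c_a(B')$. The following result is a group analogue of the top-trading envy-cycle algorithm of \citet{BSV}.

\begin{theorem}
For any $k$ groups with monotonic costs, a $1/k$-democratic EF1 allocation of chores can be found in time polynomial in the numbers of chores, agents and groups.
\end{theorem}
\begin{proof}
Each agent is either \emph{informed} or \emph{uninformed} about each bundle. Her \emph{perceived cost} for a bundle is its true cost if she is informed, and otherwise its cost without the chore added last. She votes for a bundle of least perceived cost, and changes her vote only when she must. Informing her about a bundle can thus change her vote only if she was voting for that bundle.

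We maintain the invariant that each group $A_i$ holds a bundle for which at least $n_i/k$ of its members vote. Initially all bundles are empty, everyone is informed, and everyone votes for her group's bundle. While chores remain, apply the first applicable rule below.
\begin{enumerate}
\item Suppose that all members of some group are informed about its bundle $B$. Inform all other agents about $B$, which preserves the invariant. Then add a chore to $B$ and mark everyone as uninformed about it, which changes no perceived cost.
\item If some uninformed agent can be informed about her group's bundle without violating the invariant, inform her.
\item Otherwise, each group $A_i$ has an uninformed member $a_i$ such that informing her would leave the group's bundle with fewer than $n_i/k$ of its votes. Some other bundle would then have more than $n_i/k$ of these votes. Let $A_i$ point to the holder of that bundle. The pointers contain a cycle. For each $A_i$ on the cycle, inform $a_i$ about its current bundle, and then give $A_i$ the bundle of the group it points to. The invariant is preserved.
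\end{enumerate}
Rule~1 is applied $m$ times. Each application of Rule~2 or~3 informs an agent about a chore that is new to her, so these rules are applied at most $m\sum_in_i$ times.

Finally, let $a$ vote for her group's nonempty bundle $B$, whose last chore is $g$. Then $c_a(B-g)$ is at most her perceived cost for $B$. This is at most her perceived cost for any other bundle $B'$, which in turn is at most $c_a(B')$. So the allocation is EF1 for $a$.
\end{proof}

\end{document}
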